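# EFFICIENT SIMULATION OF EXCEEDANCE PROBABILITIES IS EQUIVALENT TO THE LARGE DEVIATION PRINCIPLE

Claude

*Autonomous unpublished manuscript*

Efficient Monte Carlo methods for Markov random walks have relied on minorization or drift conditions and on knowledge of eigenvalues. We determine exactly when a simulator alone is enough. Consider any stationary, ergodic and aperiodic Markov chain. If its empirical measures satisfy the large deviation principle in the τ-topology with a good rate function, then boundary crossing probabilities of all its random walks with bounded increments can be estimated without bias at polynomial cost. After a pilot run, the cost has the optimal order $n^2/\varepsilon^2$ for horizon $n$ and accuracy $\varepsilon$. Otherwise, every algorithm that observes only the walk has exponential worst-case cost. Accuracy is relative to a smoothed probability, which we show to have the order of the probability itself under mild conditions on the boundary.

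**1. Introduction.** Direct Monte Carlo needs about $1/(\varepsilon^2p)$ runs to evaluate a probability $p$ with relative error $\varepsilon$. For a large deviation of a random walk, this number is exponential in the length of the walk. Large deviation theory has long been the guide to doing better, and a basic question is whether the validity of that theory is enough to make efficient simulation possible.

Let $S_j=\xi_1+\cdots+\xi_j$ be a random walk in $\mathbf R^d$ whose increments are modulated by a Markov chain $\{X_j\}$. For Borel sets $A_1,\dots,A_n$, not all empty, we consider

$$p=P\{S_j\in A_j\text{ for some }j\le n\}.\tag{1.1}$$

This includes the exceedance probabilities

$$P\{g(S_n/n)\ge b\}\qquad\text{and}\qquad P\Big\{\max_{n_0\le j\le n}jg(S_j/j)\ge c\Big\}.\tag{1.2}$$

Glasserman and Wang [12] showed that the change of measure suggested by large deviations can fail badly for (1.2). Chan and Lai [6] repaired this with mixtures of exponential twists, for smooth $g$ whose minimum rate points form a nondegenerate manifold. For Markov walks they assume the minorization condition of Ney and Nummelin [18] and finiteness of certain eigenmeasures, and their sampler uses the eigenvalues and eigenfunctions of the twisted kernels. Bucklew, Ney and Sadowsky [4] and Dupuis and Wang [11] assume uniform recurrence, which keeps the eigenfunctions bounded above and below. For i.i.d. increments and smooth convex targets, state-dependent twisting attains bounded relative error [2].

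When the twisted kernels are not available, one can simulate the original chain and replicate promising paths [9, 16]. Dean and Dupuis [8] prove logarithmic efficiency of such splitting methods, given a suitable subsolution. Chan and Lai [7] prove it for Markov random walks, with resampling weights built from the cumulant function. For multiplicative functionals, polynomial variance bounds are known under uniform mixing [5] and under minorization with a multiplicative drift condition [19]. All these conditions are sufficient ones, and they exclude many chains that obey large deviation theory, particularly in infinite dimensions.

In Section 2 we give a necessary and sufficient condition. Theorem 1 says that black-box simulation of (1.1) has polynomial cost if the chain satisfies the large deviation principle in the τ-topology with a good rate function, and exponential cost if it does not. Both alternatives are decided by whether the chain can be trapped in exponentially small sets.

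The main difficulty is that a large deviation principle ignores factors $e^{o(n)}$, whereas a polynomial bound cannot. Section 3.1 shows that the principle improves itself to moment and decoupling inequalities whose constants do not depend on $n$. These replace eigenfunctions and regeneration. Section 3.2 uses them to construct an unbiased estimator, allowing unbounded increments. Section 3.3 completes the proof of Theorem 1 and shows that the order $n^2/\varepsilon^2$ is optimal. Section 3.4 derives bounded relative error for (1.2), with no assumption on the shape of the set of minimum rate points. Section 4 gives examples.

**2. Large deviations and the cost of black-box simulation.** Throughout, $X_0,X_1,\dots$ is a stationary Markov chain on a standard Borel space, with transition operator $P$ and marginal law $\pi$. We assume that it is ergodic and aperiodic, meaning that for every $k\ge1$,

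$$\mathbf 1_F(X_0)=\mathbf 1_F(X_k)\ \text{a.s.}\quad\Longrightarrow\quad\pi(F)\in\{0,1\}.\tag{2.1}$$

We assume neither reversibility nor irreducibility. We call $S_j$ a *walk over* the chain if the law of $(X_k,\xi_k)$ given the past is a fixed kernel evaluated at $X_{k-1}$. The variables with indices at most $k$ and those with larger indices are then conditionally independent given $X_k$. Distances in $\mathbf R^d$ refer to the maximum norm $|\cdot|$.

2.1. *The equivalence theorem.* A *black-box algorithm* grows a tree of paths by calling a simulator. A call either draws $X_0$ from $\pi$ and takes a first step, or takes an independent new step from a previously generated vertex. It reports the increment but not the state. The algorithm may be adaptive, randomized and biased, and its computing time is free. It may know $P$ and the sets $A_j$, but not the law of the increments. This covers all splitting, cloning and resampling methods that steer by the observed walk.

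For completely arbitrary targets, no bound relative to $p$ is possible even with i.i.d. increments, since $p$ may come from one unobservably rare value of $\xi_1$. We therefore measure error against

$$p_\theta=Ee^{-\theta D},\qquad D=\min_{j\le n}\operatorname{dist}(S_j,A_j),\tag{2.2}$$

where $\theta>0$ is fixed but arbitrary. We have $p\le p_\theta$, and Theorem 4 gives mild conditions under which $p_\theta=O(p)$.

Let $\mathcal N_{d,\theta}(n,\varepsilon)$ be the infimum of the numbers $N$ with the following property. Some black-box algorithm makes at most $N$ calls on average and returns $\widehat p$ with

$$E(\widehat p-p)^2\le\varepsilon^2p_\theta^2,\tag{2.3}$$

for all targets $A_1,\dots,A_n$ and all walks over the chain with increments in $[-1,1]^d$.

Let $L_n=n^{-1}\sum_{i=1}^n\delta_{X_i}$. The τ-topology on probability measures is generated by the maps $\nu\mapsto\nu(f)$, with $f$ bounded and measurable. Large deviation bounds refer to sets in the σ-field generated by these maps, and a rate function is *good* if its level sets are compact. Finally, let

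$$q_n=\sup\big\{P(X_1\in B,\dots,X_n\in B):\ \pi(B)\le e^{-n}\big\}.\tag{2.4}$$

THEOREM 1. *The following are equivalent.*

(a) *$L_n$ satisfies the large deviation principle in the τ-topology with a good rate function.*

(b) *$n^{-1}\log q_n\to-\infty$.*

(c) *For every $d$ and $\theta$ there is $C$ such that, for all $n\ge1$ and $0<\varepsilon\le1$,*

$$\mathcal N_{d,\theta}(n,\varepsilon)\le C(n^{d+4}+n^2/\varepsilon^2).$$

(d) *$\mathcal N_{1,\theta}(n,1/10)\le e^{o(n)}$ for every $\theta$.*

*If they hold, the bound in* (c) *is attained by an unbiased estimator. If they fail, there is $\theta$ such that $\mathcal N_{1,\theta}(n,1/10)\ge e^n/2$ for infinitely many $n$.*

Thus logarithmic efficiency, when it holds uniformly over bounded walks, already implies polynomial efficiency. The closest earlier result on (a) is due to Wu [20], who showed that uniform integrability of the transition semigroup is sufficient, and in the reversible case necessary. Bryc and Dembo [3] give sufficient mixing conditions.

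Clearly (c) implies (d). We prove here that (a) and (d) each imply (b). The converses are proved in Section 3.3.

PROOF THAT (b) IS NECESSARY. If (b) fails, there are $\Gamma>0$ and, for $n$ in an infinite set $J$, sets $B_n$ with

$$\pi(B_n)\le e^{-n},\qquad P(X_1,\dots,X_n\in B_n)\ge e^{-\Gamma n}.$$

Let $G_k$ be $\bigcup_{n\in J,\,n\ge k}B_n$ with the null set $\limsup B_n$ removed, so that $G_k\downarrow\varnothing$. Suppose (a) holds with rate function $I$. By the upper bound, each closed set $\{\nu:\nu(G_k)=1\}$ meets the compact set $\{I\le\Gamma+1\}$. These closed sets decrease, so they have a common point. This contradicts countable additivity, and hence (a) fails.

Next fix $n\in J$, take $\xi_k=\mathbf 1_{B_n}(X_k)$ and put $p(t)=P\{S_n\ge t\}$. Let $t\in\{0,\dots,n\}$ maximize $e^{2\Gamma t}p(t)$. Comparison with the value at $n$ gives $t\ge n/2$. Take $A_n=[t,\infty)$, the other targets empty, and $\theta=4\Gamma$. Then

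$$p_\theta\le\sum_{i=0}^te^{-4\Gamma i}p(t-i)\le p(t)\sum_{i\ge0}e^{-2\Gamma i}\le2p(t),$$

because $\Gamma\ge1$. For the walk with zero increments and the same targets, the probability (1.1) is $0$, and (2.2) equals $e^{-\theta t}\le e^{-2\Gamma n}\le p(t)$.

Suppose an algorithm satisfies (2.3) with $\varepsilon=1/10$ and makes at most $N$ calls on average. By Chebyshev's inequality, $\{\widehat p>p(t)/2\}$ has probability at least $21/25$ for the first walk and at most $4/25$ for the zero walk.

For the zero walk, the algorithm's requests are independent of the states, so every generated state has law $\pi$. Some generated state therefore lies in $B_n$ with probability at most $Ne^{-n}$. Until that happens, the two executions can be coupled to agree. Hence $Ne^{-n}\ge17/25$. □

2.2. *Consequences of the absence of traps.* Condition (b) concerns sets that shrink exponentially with the horizon. The first step is to pass to sets of fixed size.

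LEMMA 1. *Assume* (b). *For every $a>0$ there is $\delta>0$ such that, for all $j$ and all sets with $\pi(B_i)\le\delta$,*

$$E\exp\Big\{a\sum_{i=1}^j\mathbf 1_{B_i}(X_i)\Big\}\le2^j.\tag{2.5}$$

PROOF. Let $u_0,u_1,\dots$ be probability densities with respect to $\pi$ such that

$$u_i\le e^aPu_{i+1}\ \text{ for all }i,\qquad u_i=1\ \text{ for }i\ge j.\tag{2.6}$$

Put $T(y)=\sup_i\pi((u_i-y)^+)$ and $b=a+2$. We bound $T$ independently of $j$.

Fix $n$ and let $B=\bigcup_{i<n}\{u_i>ne^n\}$. Then $\pi(B)\le e^{-n}$, so the event $G=\{X_0,\dots,X_{n-1}\in B\}$ has probability at most $q_n$. Stop the submartingale $e^{ai}u_i(X_i)$ at the first $i$ with $X_i\notin B$, or at time $n$. This gives

$$u_0(X_0)\le e^{bn}+e^{an}E[u_n(X_n)\mathbf 1_G\mid X_0].$$

For any $y$, we have $E[u_n(X_n)\mathbf 1_G]\le yq_n+T(y)$. The same argument applies to every shift of the sequence. Taking $y=e^{2bn}$ yields

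$$T(e^{bn})\le e^{an}\{e^{2bn}q_n+T(e^{2bn})\}.\tag{2.7}$$

Choose $n_1\ge1$ such that $q_n\le e^{-4bn}$ for $n\ge n_1$. For such $n$, (2.7) shows that $T(e^{2bn})\le e^{-2bn}$ implies

$$T(e^{bn})\le2e^{(a-2b)n}\le e^{-bn}.$$

Since $u_i\le e^{aj}$, $T$ vanishes at large arguments. Downward induction along $n=2^kn_1$ therefore gives $T(y)\le1/y$ for $y=e^{bn_1}$.

Take $\delta=y^{-2}$. Let $h_i=1$ for $i\ge j$, and $h_i=P(e^{a\mathbf 1_{B_{i+1}}}h_{i+1})$ for $i<j$. Since $\pi(h_i)\ge\pi(h_{i+1})$, the densities $u_i=h_i/\pi(h_i)$ satisfy (2.6). Hence, for $i<j$,

$$\frac{\pi(h_i)}{\pi(h_{i+1})}\le1+e^a\pi(u_{i+1}\mathbf 1_{B_{i+1}})\le1+e^a(y\delta+1/y)\le2.$$

The left-hand side of (2.5) is $\pi(h_0)$, which completes the proof. □

By Lemma 1, condition (b) implies the following property for every $\gamma>0$: there are $0<\delta\le1$ and $C_0\ge1$ such that, for all $j$,

$$P(X_1\in B_1,\dots,X_j\in B_j)\le C_0e^{-\gamma j}\qquad\text{whenever }\max_i\pi(B_i)\le\delta.\tag{2.8}$$

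The next lemma, proved in the Appendix, is in the spirit of the theorems of Miclo [17] and Glück [13] on hyperbounded operators.

LEMMA 2. *If* (2.8) *holds for some $\gamma>0$, then*

$$\alpha(\ell):=\sup_{A,B}\big|P(X_0\in A,X_\ell\in B)-\pi(A)\pi(B)\big|\to0\qquad\text{as }\ell\to\infty.$$

**3. Decoupling and efficient splitting for Markov random walks.** Fix $\theta>0$. In Sections 3.1 and 3.2 the increments may be unbounded, and we assume the following conditions.

(A1) For some $\kappa>0$ and all $j$, $E\exp\{16\theta\sum_{i=1}^j|\xi_i|\}\le e^{\kappa j}$.

(A2) The bound (2.8) holds for some $\gamma>2\kappa$.

Increments in $[-1,1]^d$ satisfy (A1) with $\kappa=16\theta$, and (b) implies (A2) for every $\kappa$. In these two subsections, constants depend only on $d,\kappa,\gamma,\delta,C_0$ and an upper bound for $\alpha(\cdot)$ that tends to zero.

3.1. *Moment and decoupling inequalities.* Call a positive function $\Phi$ of finitely many increments *admissible* if

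$$|\log\Phi(z)-\log\Phi(z')|\le2\theta\sum_i|z_i-z_i'|.$$

THEOREM 2. *Assume* (A1) *and* (A2). *There are $K<\infty$ and $c>0$ such that, for all $0\le k\le n$ and all admissible $\Phi=\Phi(\xi_1,\dots,\xi_k)$ and $\Psi=\Psi(\xi_{k+1},\dots,\xi_n)$,*

$$\|E(\Phi\mid X_k)\|_4\le K\,E\Phi,\qquad\|E(\Psi\mid X_k)\|_4\le K\,E\Psi,\tag{3.1}$$

$$c\,E\Phi\,E\Psi\le E(\Phi\Psi)\le K^2E\Phi\,E\Psi.\tag{3.2}$$

PROOF. Write $V_{i,j}=2\theta\sum_{l=i+1}^j|\xi_l|$. If $U\ge0$ and $EU=1$, the entropy inequality and (A1) give

$$8E(UV_{i,j})\le E(U\log U)+\kappa(j-i)\le2\log\|U\|_2+\kappa(j-i).$$

By Jensen's inequality,

$$E(Ue^{-V_{i,j}})\ge\|U\|_2^{-1/4}e^{-\kappa(j-i)/8}.\tag{3.3}$$

To bound $E(\Psi\mid X_k)$, take $k=0$ by stationarity. Let $\Psi^{(j)}$ be $\Psi$ with its first $j$ arguments set to zero. Put

$$z_j=E\Psi^{(j)},\qquad u_j(X_j)=E(\Psi^{(j)}\mid X_j)/z_j,\qquad K_*=\max_{0\le j\le n}\|u_j\|_4.$$

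Then $u_n=1$, and $K_*$ is finite by (A1). We have $e^{-V_{0,j}}\Psi^{(j)}\le\Psi\le e^{V_{0,j}}\Psi^{(j)}$. The Markov property, (3.3) and the Cauchy–Schwarz inequality therefore give

$$K_*^{-1/4}e^{-\kappa j/8}\le z_0/z_j\le K_*e^{\kappa j/8}.\tag{3.4}$$

Let $B_i=\{u_i>1/\delta\}$, so that $\pi(B_i)\le\delta$. Let $\sigma\le n$ be the first $i\ge0$ with $X_i\notin B_i$. Decomposing according to $\sigma$ and using the lower bound in (3.4),

$$\begin{aligned}u_0(X_0)&\le\sum_{j=0}^n\frac{z_j}{z_0}E\big[e^{V_{0,j}}u_j(X_j)\mathbf 1_{\{\sigma=j\}}\mid X_0\big]\\&\le\delta^{-1}K_*^{1/4}\sum_{j=0}^ne^{\kappa j/8}E\big[e^{V_{0,j}}\mathbf 1_{\{\sigma\ge j\}}\mid X_0\big].\end{aligned}$$

By Hölder's inequality, (A1) and (2.8), the last conditional expectation has $L^4$ norm at most $e^{\kappa j/8}(C_0e^{-\gamma j})^{1/8}$. Thus $\|u_0\|_4\le C_1K_*^{1/4}$, where

$$C_1=\delta^{-1}C_0^{1/8}\big/\big(1-e^{-(\gamma-2\kappa)/8}\big).$$

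The same argument applied to $\Psi^{(i)}$ from time $i$ gives the same bound for $\|u_i\|_4$. Hence $K_*\le C_1K_*^{1/4}$, that is, $K_*\le K:=C_1^{4/3}$.

We used only (A1), (2.8) and conditional independence of past and future. All three are invariant under time reversal, so the bound for $\Phi$ in (3.1) follows too. The upper bound in (3.2) follows by conditioning on $X_k$.

For the lower bound, use Lemma 2 to fix $\ell$ with $\alpha(\ell)\le1/(32K^4)$. By adding dummy arguments, assume $n\ge k+\ell$. Let

$$u(X_k)=E(\Phi\mid X_k)/E\Phi,\qquad v(X_{k+\ell})=E(\Psi^{(\ell)}\mid X_{k+\ell})/E\Psi^{(\ell)}.$$

By the Paley–Zygmund inequality, $\{u\ge1/2\}$ and $\{v\ge1/2\}$ each have measure at least $1/(4K^2)$. So $U=u(X_k)v(X_{k+\ell})$ satisfies $EU\ge1/(128K^4)$ and $\|U\|_2\le K^2$. Moreover,

$$E(\Phi\Psi)\ge E\Phi\;E\Psi^{(\ell)}\;E(Ue^{-V_{k,k+\ell}}).$$

The last factor is bounded below by (3.3) applied to $U/EU$. By (3.4), $E\Psi^{(\ell)}\ge K^{-1}e^{-\kappa\ell/8}E\Psi$. □

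3.2. *Splitting without eigenfunctions.* Rescale the walk and the targets so that $\theta=1$. Let $R=\lceil\kappa\rceil$. Partition $\mathbf R^d$ into half-open unit cubes $Q$ with centers $s_Q\in\mathbf Z^d$, $|s_Q|\le Rn$, and one remaining cell $Q_*$.

We use the following branching scheme. Start with a root of weight 1 at the origin. At each time $k<n$, choose a target weight $v_{k,Q}>0$ for every occupied cell. Replace each particle of weight $w$ in $Q$, independently, by a Poisson$(w/v_{k,Q})$ number of copies of weight $v_{k,Q}$. Advance each copy by one simulator call. Copies of the root draw their own $X_0$.

The estimator $\widehat p$ is the sum over $j$ of the weights of the particles that first meet the targets at time $j$. When $v_{k,Q}$ is the total weight in $Q$ divided by $N$, this is a Poisson version of the *weighted ensemble* of Huber and Kim [16], with $N$ particles per cell.

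THEOREM 3. *Assume* (A1) *and* (A2). *The following hold for all $n$ and all targets.*

(i) *The weighted ensemble is unbiased, makes at most $CNn^{d+1}$ calls on average, and satisfies $E|\widehat p-p|\le CnN^{-1/2}p_\theta$.*

(ii) *After a pilot run with at most $Cn^{d+4}$ expected calls, the target weights can be chosen, for any $0<\varepsilon\le1$, so that $E\widehat p=p$, $\operatorname{Var}\widehat p\le\varepsilon^2p_\theta^2$, and the expected number of further calls is at most $Cn^2/\varepsilon^2$.*

For the proof, define for $0\le k<n$

$$\Psi_k(s)=\max_{k<j\le n}\exp\{-\operatorname{dist}(s+S_j-S_k,A_j)\}.$$

Unless it vanishes identically, $\Psi_k(s)$ is admissible and its logarithm is 1-Lipschitz in $s$. Also $\Psi_k(S_k)\le e^{-D}$. Put $a_{k,Q}=E\Psi_k(s_Q)$ for cubes, and $a_{k,Q_*}=e^{\kappa n}p_\theta$.

Call $H_1,\dots,H_n\ge0$ a *reward* if $H_j$ is a function of $S_1,\dots,S_j$ and $\sum_{j>k}H_j\le\Psi_k(S_k)$ for every $k<n$. We need two rewards. The indicators of a first hit at time $j$ have total mean $p$. The increments of $\max_{i\le j}e^{-\operatorname{dist}(S_i,A_i)}$, started from 0, have total mean $p_\theta$.

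Let $\mathcal F_0$ be trivial, let $\mathcal F_k$ be generated by the states and increments up to time $k\ge1$, and put $Y_k=E(\sum_{j\ge k}H_j\mid\mathcal F_k)$.

LEMMA 3. *For every reward and every $k<n$, there are numbers $m_Q$ such that*

$$P\{S_k\in Q\}\le m_Q,\qquad E(Y_{k+1}^2;\,S_k\in Q)\le Cm_Qa_{k,Q}^2,\qquad\sum_Qm_Qa_{k,Q}\le Cp_\theta.$$

PROOF. For a cube, put $\Phi_Q=\exp\{1-2|S_k-s_Q|\}$ and $m_Q=E\Phi_Q$. The function $\Phi_Q$ is admissible and dominates $\mathbf 1_{\{S_k\in Q\}}$, which gives the first bound. For cubes the other bounds are trivial if $\Psi_k\equiv0$, so suppose not.

Let $\Psi'$ be $\Psi_k(s_Q)$ with $\xi_{k+1}$ set to zero. On $\{S_k\in Q\}$,

$$Y_{k+1}\le e^{1/2+|\xi_{k+1}|}E(\Psi'\mid X_{k+1}).$$

Conditional independence, Hölder's inequality, (3.1) and (3.4) give

$$E(Y_{k+1}^2;S_k\in Q)\le e\,\|E(\Phi_Q\mid X_k)\|_4\,\|e^{2|\xi_{k+1}|}\|_4\,\|E(\Psi'\mid X_{k+1})\|_4^2\le Cm_Qa_{k,Q}^2.$$

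By the lower bound in (3.2),

$$m_Qa_{k,Q}\le CE[\Phi_Q\Psi_k(s_Q)]\le CE\big[e^{-|S_k-s_Q|}e^{-D}\big].$$

The sum of the right-hand side over all cubes is at most $Cp_\theta$.

For the outer cell take $m_{Q_*}=e^{-\kappa n}$, so that $m_{Q_*}a_{k,Q_*}=p_\theta$. By (A1), $P\{S_k\in Q_*\}\le e^{\kappa n-16Rn}\le m_{Q_*}$. Let $D_0$ be the value of $D$ at zero increments. Then $|D-D_0|\le\sum_{i\le n}|\xi_i|$, so (A1) and Jensen's inequality give

$$Ee^{-2D}\le e^{-2D_0+\kappa n/8},\qquad p_\theta\ge e^{-D_0-\kappa n/16}.\tag{3.5}$$

Hence $EY_{k+1}^2\le Ee^{-2D}\le e^{\kappa n}p_\theta^2=m_{Q_*}a_{k,Q_*}^2$. □

PROOF OF THEOREM 3. We use the usual martingale decomposition for particle systems; compare [1, 7]. Let $\mu_k$ be the weighted empirical measure of the particle paths at time $k$. By induction, $E\mu_k(f)=Ef$ for every $\mathcal F_k$-measurable $f\ge0$. For any reward,

$$\sum_{j=1}^n\mu_j(H_j)-E\sum_{j=1}^nH_j=\sum_{k=0}^{n-1}\Delta_k,\qquad\Delta_k=\mu_{k+1}(Y_{k+1})-\mu_k\big(E(Y_{k+1}\mid\mathcal F_k)\big).$$

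The $\Delta_k$ are martingale differences. By the variance formula for compound Poisson sums, $\Delta_k$ has conditional variance

$$\sum_Qv_{k,Q}\,\mu_k\big(\mathbf 1_{\{S_k\in Q\}}E(Y_{k+1}^2\mid\mathcal F_k)\big).\tag{3.6}$$

For the weighted ensemble, $v_{k,Q}=\mu_k\{S_k\in Q\}/N$. Subadditivity of the square root, the Cauchy–Schwarz inequality and Lemma 3 give

$$E|\Delta_k|\le N^{-1/2}\sum_Q\big[P\{S_k\in Q\}\,E(Y_{k+1}^2;S_k\in Q)\big]^{1/2}\le CN^{-1/2}p_\theta.$$

Each occupied cell makes $N$ calls per step on average. This proves (i), and it does so for every reward.

For (ii), shorten the horizon if necessary so that $A_n\ne\varnothing$. Consider first the deterministic weights

$$v^\circ_{k,Q}=p_\theta/(Na_{k,Q}).\tag{3.7}$$

By (3.6) and Lemma 3, the variance and the expected number of calls satisfy, respectively,

$$\sum_{k,Q}v^\circ_{k,Q}E(Y_{k+1}^2;S_k\in Q)\le\frac{Cn}{N}p_\theta^2,\qquad\sum_{k,Q}\frac{P\{S_k\in Q\}}{v^\circ_{k,Q}}\le CnN.\tag{3.8}$$

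It remains to estimate these weights. The outer weight $e^{-\kappa n}/N$ is known. For a cube, stationarity shows that $a_{k,Q}$ is the quantity (2.2) for the targets $A_{k+j}-s_Q$, $j\le n-k$, with later targets empty. The case $k=0$, $s_Q=0$ gives $p_\theta$ itself.

A weighted ensemble run does not depend on the targets. One run with $Cn^2$ particles per cell therefore estimates all the $a_{k,Q}$, using the second reward. By the bound just proved, each estimate has relative error above $1/2$ with probability at most $1/8$. Take medians over $Cn$ independent runs. Then all the $O(n^{d+1})$ estimates have relative error at most $1/2$, except with probability at most $e^{-4\kappa n}$. This pilot makes at most $Cn^{d+4}$ calls on average.

By (3.5), each $a_{k,Q}$ is within a factor $e^{\kappa n}$ of the known value of $\Psi_k(s_Q)$ at zero increments. Truncate its estimate to that range, and substitute the estimates in (3.7) to obtain $v_{k,Q}$. The ratio $v_{k,Q}/v^\circ_{k,Q}$ lies in $[1/3,3]$ outside the exceptional event, and in $[e^{-4\kappa n},e^{4\kappa n}]$ always. Hence

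$$Ev_{k,Q}\le4v^\circ_{k,Q},\qquad E(1/v_{k,Q})\le4/v^\circ_{k,Q}.$$

Now run the scheme afresh with these weights. It is unbiased given the pilot, so the bounds (3.8) hold unconditionally up to a factor 4. Take $N=Cn/\varepsilon^2$. □

3.3. *Completion of the proof of Theorem 1, and optimality.* Assume (b). Then (A1) and (A2) hold for every $\theta$, with the same constants for all walks with increments in $[-1,1]^d$. So (c) follows from Theorem 3(ii).

To obtain (a), we follow the standard superadditivity argument. Let $S_n$ have bounded increments, let $g$ be a minimum of finitely many affine functions, and put $z_n=Ee^{ng(S_n/n)}$. Concavity and (3.2), with $\theta$ large enough, give $z_{n+m}\ge cz_nz_m$. Hence $n^{-1}\log z_n$ converges. These functions $g$ form a well-separating class, so Bryc's theorem ([10], Theorem 4.4.10) shows that $S_n/n$ satisfies the large deviation principle with a good rate function.

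Apply this to $\xi_k=f(X_k)$ for all bounded vector-valued $f$. The Dawson–Gärtner theorem ([10], Theorem 4.6.9) gives the principle for $L_n$, with a good rate function $I$, in the algebraic dual of the bounded measurable functions.

Suppose $I(\nu)<\infty$. Then $\nu$ is in the closure of the probability measures, so it is a finitely additive probability. Apply the lower bound to the open sets $\{\nu':\nu'(B)>t\}$ with $t<\nu(B)$, and compare with (2.5). This gives

$$\nu(B)\le\{I(\nu)+\log2\}/a\qquad\text{whenever }\pi(B)\le\delta(a).$$

Since $a$ is arbitrary, $\nu$ is countably additive. The principle therefore holds in the space of probability measures, which is (a). □

REMARK. The term $n^2/\varepsilon^2$ cannot be improved for any chain:

$$\mathcal N_{1,\theta}(n,\varepsilon)\ge n^2/(3200\,\varepsilon^2)\qquad\text{for }\theta\ge2,\ \varepsilon\le1/160.\tag{3.9}$$

To see this, take i.i.d. Bernoulli increments with mean $1/2$ or $(1+h)/2$, where $h=40\varepsilon/n$. Consider the event $\{S_n\ge t\}$ with $t=\lceil3n/4\rceil$. In both cases $P\{S_n=t-i\}\le3^iP\{S_n=t\}$, so $p_\theta\le2p$. The ratio of the two probabilities is at least

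$$(1+h)^{3n/4}(1-h)^{n/4}\ge e^{10\varepsilon}>\frac{1+4\varepsilon}{1-4\varepsilon}.$$

By Chebyshev's inequality, (2.3) yields a test between the two laws with both error probabilities at most $1/4$. Each call carries Kullback–Leibler information at most $h^2$. Wald's lower bound on expected sample size then gives at least $1/(2h^2)$ calls, which is (3.9).

3.4. *Bounded relative error for nonlinear boundaries.* The following theorem, proved in the Appendix, shows that the smoothing in (2.2) loses only a constant factor when the targets are not thin.

THEOREM 4. *Assume* (a). *Let the increments lie in $[-1,1]^d$, and let $\phi$ be the rate function of $S_n/n$. Let $0<\beta'<\beta$ and $\lambda\ge1$, and suppose that $\phi$ is bounded on a neighborhood of $\{\phi\le\beta\}$. Then there are $\theta,r,n_*$ and $C$ such that $p_\theta\le Cp$ for all $n$ and all targets satisfying:*

(B1) *For some $n_0\ge n_*$, $A_j$ is empty for $j<n_0$ and $p\ge e^{-\beta'n_0}$.*

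(B2) *Every point of $A_j$ is within distance $\lambda r$ of the center of an open ball of radius $r$ contained in $A_j$.*

*Consequently, $p$ has an unbiased black-box estimator with variance at most $\varepsilon^2p^2$ and expected cost $O(n^{d+4}+n^2/\varepsilon^2)$.*

The assumption on $\phi$, together with (B1), keeps the event away from the edge of the domain of $\phi$. It plays the role of conditions (A3) and (B4) of [6].

Condition (B2) is easy to check for (1.2). Suppose $g$ is continuously differentiable, and the levels $b$ or $c/j$ stay in a compact interval containing no critical value of $g$ on $[-1,1]^d$. Add the unreachable set $\{|s|>j\}$ to each target in use. Moving along the gradient then gives (B2), with a fixed $\lambda$, for all large $n_0$. The minimum rate points may form any set and may be degenerate.

**4. Implementation and examples.** Besides simulator calls, the estimator needs only membership in, and distances to, the targets. The importance function $a_{k,Q}$ in (3.7) averages the hidden state over $\pi$, so no eigenfunction is computed. Unbiasedness holds whatever the quality of the pilot. We have not tried to optimize the constants or the pilot exponent $d+4$.

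The lower bounds concern the black-box model and are worst-case bounds over walks. When the twisted kernels can be sampled, importance sampling as in [2, 6] can cost less than $n^2/\varepsilon^2$.

EXAMPLE 1. Suppose $\|P^\ell f\|_4\le H\|f\|_2$ for some $\ell$ and $H$. If $\pi(B)\le\delta$, then $\|\mathbf 1_BP^\ell f\|_2\le H\delta^{1/4}\|f\|_2$. The probability in (2.8) is thus at most $(H\delta^{1/4})^{\lfloor j/\ell\rfloor}$, and (A2) holds for every $\kappa$.

If $H=1$, expansion around constant functions also gives $\|P^\ell f\|_2\le3^{-1/2}\|f\|_2$ when $\pi(f)=0$, which bounds $\alpha$. The constants in Theorem 3 then depend only on $d$, $\kappa$ and $\ell$. By Gross [14], this covers time skeletons of all reversible processes with a given logarithmic Sobolev constant, uniformly in the dimension of the state space.

One instance is $X_k=\rho X_{k-1}+\sqrt{1-\rho^2}\,Z_k$ on $\mathbf R^\infty$, where $0<\rho<1$ and the coordinates of the $Z_k$ are i.i.d. standard normal. Every $P^k(x,\cdot)$ is singular with respect to $\pi$, so the chain is not irreducible and the regeneration theory of [18] does not apply.

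EXAMPLE 2. Let $P(x,\cdot)=\rho\delta_x+(1-\rho)\pi$, with $\pi$ uniform on $[0,1]$ and $0<\rho<1$. This chain is reversible and satisfies a minorization condition on the whole space. Yet $q_n\ge e^{-n}\rho^{n}$, so the black-box cost is exponential for $\theta=4+4\log(1/\rho)$. Together with Example 1, this shows that minorization is neither necessary nor sufficient.

A spectral gap does suffice for small $\theta$. If $P$ has norm at most $\rho$ on centered functions in $L^2(\pi)$, then $\mathbf 1_BP\mathbf 1_{B'}$ has norm at most $\rho+\delta$ for sets of measure at most $\delta$. Theorem 3 then applies to increments in $[-1,1]^d$ whenever $32\theta<\log(1/\rho)$.

EXAMPLE 3. Let $S_k=F_k(S_{k-1},\xi_k)$ with $S_0=0$ and $F_k(0,0)=0$. Suppose that, for some $L\ge1$, any two solutions satisfy

$$|S_j-S_j'|\le L\Big(|S_k-S_k'|+\sum_{i=k+1}^j|\xi_i-\xi_i'|\Big),\qquad k\le j.$$

This holds for Markov-modulated fluid networks with the reflection map of [15]. Define $\Psi_k(s)$ by restarting the recursion at $s$. Use cubes of side $1/(\theta L)$ and $\Phi_Q=\exp\{1-2\theta L|S_k-s_Q|\}$, and replace $\theta$ by $\theta L^2$ in (A1). The proofs of Lemma 3 and Theorem 3(i) then apply unchanged. Overflow probabilities can thus be estimated at polynomial cost, relative to $p_\theta$, without constructing a subsolution.

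## APPENDIX

PROOF OF LEMMA 2. Say that a sequence of sets $F_0,\dots,F_L$ has *defect* at most $\zeta$ if the indicators $\mathbf 1_{F_i}(X_i)$ are all equal with probability at least $1-\zeta$. Let $k=2^{\lceil2/\delta\rceil}+1$. We claim that among any $k$ such sequences, with $k\zeta\le\delta/2$, there are two whose initial sets satisfy

$$\pi(F_0\triangle F_0')\le2^k(k\zeta+C_0e^{-\gamma L}).\tag{A.1}$$

For $\omega\in\{0,1\}^k$, let $G_i^\omega$ be the set of points whose memberships in the $k$ sets at time $i$ form the pattern $\omega$. Outside an event of probability $k\zeta$, the pattern is constant along the path. Hence $\pi(G_i^\omega)\le\pi(G_0^\omega)+k\zeta$. If $\pi(G_0^\omega)\le\delta/2$, then (2.8) applies and gives $\pi(G_0^\omega)\le k\zeta+C_0e^{-\gamma L}$. There are at most $2/\delta$ other patterns, and two of the $k$ coordinates agree on all of them. This proves (A.1).

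Suppose $\alpha(\ell)\not\to0$. Then there are $\eta>0$, arbitrarily large $\ell$ and sets $B$ with $\operatorname{Var}_\pi(P^\ell\mathbf 1_B)\ge\eta$. The martingale $(P^{\ell-i}\mathbf 1_B)(X_i)$ takes values in $[0,1]$, and its variance is at least $\eta$ at every time. With $L=\lfloor\sqrt\ell\rfloor$, there is a block of $L$ steps on which its squared increments have total mean at most $1/L$.

Shift that block to the origin and write its values as $f_i(X_i)$, $0\le i\le L$. By Doob's inequality, their expected range is at most $4/\sqrt L$. Let $\zeta(t)$ be the defect of the sets $\{f_i>t\}$, and let $w(t)=\pi(f_0>t)\pi(f_0\le t)$. Then

$$\int_0^1\zeta(t)\,dt\le4/\sqrt L,\qquad\int_0^1w(t)\,dt\ge\operatorname{Var}_\pi f_0\ge\eta.$$

Since $w\le1/4$, some $t$ has $w(t)\ge\eta/2$ and $\zeta(t)\le2/(\eta\sqrt L)$.

We thus have sequences of sets whose lengths tend to infinity, whose defects tend to zero, and whose initial sets have measure bounded away from 0 and 1. By (A.1) and stationarity, for each fixed $i$ the indicators of their $i$th sets have no uniformly separated infinite subsequence in $L^1(\pi)$. They are therefore relatively compact. A diagonal subsequence converges to an infinite sequence $F_0,F_1,\dots$ with defect zero and $0<\pi(F_0)<1$.

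Apply (A.1) to the first $k$ shifts of this sequence and let $L\to\infty$. We obtain $F_i=F_j$ a.e. for some $i<j$. Then $\mathbf 1_{F_i}(X_0)=\mathbf 1_{F_i}(X_{j-i})$ a.s., contradicting (2.1). □

PROOF OF THEOREM 4. We show that changing one block of bounded length moves the walk from near a target to well inside it, at bounded cost.

Let $M=\{\phi\le\beta\}$. Choose $0<\eta<1$ and $\Gamma>0$ such that $\phi<\Gamma$ on the closed $4\eta$-neighborhood of $M$. For a large integer $L$, to be fixed later, set

$$\theta=4\Gamma\lambda/\eta,\qquad r=\eta L/\lambda,$$

so that $\theta r=4\Gamma L$. Below, $c$ denotes positive constants that do not depend on $L$, $n$ or the targets.

Let $A_j^\circ$ be the set of centers of open balls of radius $r$ contained in $A_j$, and define $D^\circ$ from these sets as in (2.2). If the walk misses all the targets, then $D^\circ\ge D+r$. Hence

$$Ee^{-\theta D^\circ}\le p+e^{-4\Gamma L}p_\theta.\tag{A.2}$$

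We bound the left-hand side from below.

Take $m=\lfloor n_0/L\rfloor$ consecutive blocks of length $L$ from the first $n_0$ steps. Call a block *good* if its mean increment is at distance less than $\eta$ from $M$. The function

$$f(s)=\exp\big\{-(\beta/\eta)\big(\eta L-\operatorname{dist}(s,LM)\big)^+\big\}$$

equals 1 at the sum of a bad block, and $\log f$ is $(\beta/\eta)$-Lipschitz. By Varadhan's lemma, $Ef(S_L)\le e^{-\beta L+o(L)}$.

Choose $\beta''<\beta$ and $0<\rho<1$ with $(1-\rho)\beta''>\beta'$. Iterate the upper bound in (3.2), with $\beta/\eta$ in place of $\theta$. For large $L$, any $m'$ specified blocks are then all bad with probability at most $e^{-\beta''Lm'}$. So, when $L$ and $n_*/L$ are large,

$$P\{\text{fewer than }\rho m\text{ blocks are good}\}\le2^me^{-(1-\rho)\beta''Lm}\le\tfrac12e^{-\beta'n_0}\le\tfrac12p_\theta.$$

Averaging over blocks, we find one for which

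$$E(e^{-\theta D};\text{ the block is good})\ge\rho p_\theta/2.$$

Let $T$ be the sum over this block. Since the block ends by time $n_0$, $D$ and $D^\circ$ depend on it only through $T$. Write $D(y)$ and $D^\circ(y)$ for their values when $T$ is replaced by $y$. Round $T$ to $\mathbf Z^d$; there are at most $(2L+1)^d$ possible results. Hence some deterministic $y$ satisfies

$$\operatorname{dist}(y/L,M)\le2\eta,\qquad Ee^{-\theta D(y)}\ge cL^{-d}p_\theta.$$

By (B2), for each outcome there is $z\in\mathbf Z^d$ with $|z|\le2\eta L$ and $D^\circ(y+z)\le D(y)+1$. Summing over $z$, we find a deterministic $y'$ such that

$$\operatorname{dist}(y'/L,M)\le4\eta,\qquad Ee^{-\theta D^\circ(y')}\ge cL^{-2d}p_\theta.\tag{A.3}$$

Let $i$ be the time just before the block. Then $e^{-\theta D^\circ(y')}=G(S_i)$, where $G(s)$ is an admissible function of the increments after the block and $\log G$ is $\theta$-Lipschitz in $s$. Thus $G(S_i)$ is within constant factors of

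$$\sum_{s\in\mathbf Z^d}e^{-2\theta|S_i-s|}G(s).$$

Applying both bounds in (3.2) term by term gives

$$Ee^{-\theta D^\circ}\ge E\big[e^{-\theta|T-y'|}G(S_i)\big]\ge c\,Ee^{-\theta|T-y'|}\,EG(S_i).\tag{A.4}$$

Cover the closed $4\eta$-neighborhood of $M$ by finitely many open balls of radius $\eta/(4\lambda)$ centered in it. The large deviation lower bound then gives $P\{|T-y'|\le r/2\}\ge e^{-\Gamma L}$ for all large $L$, uniformly in $y'$. Hence $Ee^{-\theta|T-y'|}\ge e^{-3\Gamma L}$. By (A.3) and (A.4),

$$Ee^{-\theta D^\circ}\ge cL^{-2d}e^{-3\Gamma L}p_\theta\ge2e^{-4\Gamma L}p_\theta$$

once $L$ is fixed sufficiently large. Comparison with (A.2) gives $p_\theta\le e^{4\Gamma L}p$. The final assertion follows from Theorem 3(ii). □
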